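\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\cG}{\check{G}}
\newcommand{\cg}{\check{\mathfrak g}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\FQ}{\mathbb F_Q}
\newcommand{\Kb}{\overline K}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ic}{ic}
\DeclareMathOperator{\Kl}{Kl}
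\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{secnumber}[theorem]{}
\numberwithin{equation}{theorem}

\title{Bessel $F$-isocrystals via Bott--Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Xu and Zhu that the Frenkel--Gross connection of a split reductive group has a unique overconvergent Frobenius structure with the same traces as the Kloosterman sheaf of Heinloth--Ng\^o--Yun. We obtain this structure from the rigid cohomology of open subsets of Bott--Samelson varieties, without arithmetic $\mathscr D$-modules. A congruence modulo $1-\zeta_p$ then shows that it is ordinary at every point, for every group. In types $F_4$, $E_6$, $E_7$ and $E_8$, Xu and Zhu had proved this generically.
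\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical Bessel $F$-isocrystal}

\begin{secnumber}
Let $p$ be any prime and $K$ a finite extension of $\mathbb Q_p(\mu_p)$, with ring of integers $R$ and residue field $k=\mathbb F_q$. Choose $\pi\in K$ with $\pi^{p-1}=-p$, and let $\psi$ be the character of $\mathbb F_p$ with $\psi(1)\equiv1+\pi \bmod \pi^2$. For $Q=q^n$, put $\psi_Q=\psi\circ\Tr_{\FQ/\mathbb F_p}$. Let $x$ be the coordinate of $X=\Gm$, put $\delta=x\,d/dx$, and let $A^\dagger\subset K[[x]]$ be the ring of series with radius of convergence $>1$.

The work of Dwork and Sperber \cite{Dw74,Sp80} links the Bessel equation and the Kloosterman sums
\[
\delta^r y=(-\pi)^rxy,\qquad\qquad \sum_{z_1\cdots z_r=a}\psi_Q(z_1+\dots+z_r)\quad(a\in\FQ^\times).
\]
The equation has a Frobenius structure with entries in $A^\dagger$. At Teichm\"uller points its traces are these sums, up to sign, and its slopes are $0,1,\dots,r-1$.
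\end{secnumber}

\subsection{The theorem for reductive groups}

\begin{secnumber}\label{setting}
Let $G\supset B\supset T$ be a split reductive group over $R$ with a Borel subgroup and a maximal torus. Let $\cG$ be the dual group over $K$, and $\rho$ the half sum of the positive roots of $G$, a rational cocharacter of $\cG$. We fix isomorphisms $\Kb\simeq\mathbb C\simeq\overline{\mathbb Q}_\ell$ with $\ell\ne p$, and a square root $\sqrt q$, which determines $\sqrt Q$. If $\rho$ is not a character of $T$, we assume $\sqrt q\in K$. Thus $K=\mathbb Q_p(\mu_p)$ is allowed when $G$ is simply connected.

Let $N\in\cg$ be a sum of nonzero vectors, one in each simple root space. Let $E=\sum E_j$ be a sum of lowest root vectors, one for each simple factor of $\cg$. We write $\lambda^hE$ for $\sum\lambda^{h_j}E_j$, where the $h_j$ are the Coxeter numbers. The Bessel connection of Frenkel and Gross \cite{FG09} is
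\[
\Be(\lambda)=d+(N+\lambda^hxE)\frac{dx}{x}.
\]
\end{secnumber}

\begin{secnumber}
To a generic linear function $\phi$ on a pro-unipotent Iwahori group, Heinloth, Ng\^o and Yun \cite{HNY} attach an $\ell$-adic $\cG$-local system $\Kl$ on $X_k$ and $\cG$-connections $\Kl^{\dR}(\lambda)$ on $X_K$. We recall them in subsection \ref{ss:Kl}. We write $\Kl_V(a)$ for the Frobenius trace of $\Kl$ at $a\in\FQ^\times$ in the representation $V$. As in (\cite{XZ} 4.4.1), the vector $E$ is tied to $\phi$ by the condition $\Kl^{\dR}(1)\simeq\Be(1)$; see proposition \ref{dR}.

For $\varphi\in\cG(A^\dagger)$ and $a\in\FQ$ with Teichm\"uller lift $\tilde a$, put
\[
\varphi_a=\varphi(\tilde a^{q^{n-1}})\cdots\varphi(\tilde a^q)\,\varphi(\tilde a).
\]
The \emph{Newton point} $\nu_a$ is the dominant rational cocharacter of $\cG$ obtained by applying the valuation with $v(Q)=1$ to the semisimple part of $\varphi_a$. It does not change when $\FQ$ is enlarged.
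\end{secnumber}

\begin{theorem}[\ref{existence}, \ref{slopes}, \ref{unique}]\label{main}
Put $\xi(x)=N+(-\pi)^hxE$.

\textnormal{(i)} There is exactly one $\varphi\in\cG(A^\dagger)$ such that
\begin{gather}
\delta(\varphi)\varphi^{-1}+\Ad_\varphi\xi(x)=q\,\xi(x^q),\label{ode}\\
\Tr(\varphi_a,V)=\Kl_V(a)\quad\text{for all $V\in\Rep(\cG)$, all $Q$ and all $a\in\FQ^\times$.}\label{trace}
\end{gather}
Hence $\Be(-\pi)$ underlies a $\cG$-valued overconvergent $F$-isocrystal on $X_k$, which is a companion of $\Kl$.

\textnormal{(ii)} We have $\nu_a=\rho$ at every closed point $a$ of $\mathbb A^1_k$.
\end{theorem}

\begin{rem}\label{conventions}
(i) Part (i) is due to Xu and Zhu (\cite{XZ} 1.2.4, 4.4.4). They prove part (ii) for the classical types and $G_2$, and away from finitely many points for the other types (\cite{XZ} 5.4.2). The full statement is the expectation recorded in (\cite{XZ} 1.2.5). We know of no earlier proof of it.

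(ii) Equation \eqref{ode} is the one in \cite{XZ}. It says that $\varphi$ is a Frobenius structure on $\Be(-\pi)$ when matrices act on row vectors, and this dictates the order of the factors in $\varphi_a$. To pass to column vectors, apply the anti-automorphism of $\cG$ that preserves the maximal torus and fixes $N$ and all class functions. It fixes $E$ too, because $E$ is determined by the conjugacy class of $N+E$.
\end{rem}

\subsection{Strategy of the proof and plan of the article}

\begin{secnumber}
The proof of (i) in \cite{XZ} establishes the geometric Satake equivalence for arithmetic $\mathscr D$-modules and repeats the construction of \cite{HNY} in that theory. It uses the six operations, weights, nearby cycles, hyperbolic localization and crystalline companions. Xu and Yi \cite{XY} extend the same method to other rigid connections. The proof of (ii) in \cite{XZ} goes through monodromy groups, functoriality, hypergeometric $F$-isocrystals and a separate $2$-adic argument.

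We share with \cite{XZ} two inputs that involve no $p$-adic theory: the construction of \cite{HNY}, and Zhu's theorem \cite{Zhu17} over $\mathbb C$. On the $p$-adic side we need only the basic properties of rigid cohomology listed in \ref{rigid} and the semicontinuity of Newton polygons. The proof is uniform in $G$ and $p$, and has three steps.
\begin{itemize}
\item[(a)] Every $\Kl^{\dR}_V$ occurs in the twisted de Rham cohomology of an open subset of a Bott--Samelson variety. This cohomology equals rigid cohomology, because near the boundary Hensel's lemma gives a homotopy that translates the phase function.
\item[(b)] The $\cG$-invariant tensors on these cohomology groups are integrals over projective cycles. Frobenius multiplies them by the expected powers of $q$, so after rescaling it lies in $\cG$.
\item[(c)] Modulo $1-\zeta_p$, a Kloosterman sum does not depend on $a$. So if one point is ordinary, all are.
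\end{itemize}
We do not reprove the other results of \cite{XZ}, such as the Satake equivalence or the calculation of monodromy groups.
\end{secnumber}

\begin{secnumber}
Step (a) is an analytic form of the stabilizer argument of (\cite{HNY} lemma 2.3). The comparison map is the specialization map of \cite{BB04}, also used in \cite{XZ}. Li and Zhang \cite{LZ} prove a comparison theorem of this kind under a normal crossings hypothesis on the polar divisor; we make no such hypothesis. The description of invariants by cycles in step (b) is a familiar consequence of the geometric Satake equivalence \cite{MV,FKK}. The congruence in step (c) is classical for $\mathrm{GL}_r$. We take from \cite{XZ} the reduction to simply connected groups in \ref{dR} and the idea of specializing to $x=0$ in \ref{slopes}. Lemma \ref{extend} is a case of Dwork's transfer principle, proved by the method of (\cite{Ked07} \S3.6).

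Section \ref{s:review} recalls the Kloosterman sheaves and expresses them through Bott--Samelson varieties. Section \ref{s:comp} carries out step (a), and section \ref{s:Bessel} steps (b) and (c).
\end{secnumber}

\section{Review and complements on Kloosterman sheaves}\label{s:review}

\subsection{Kloosterman sheaves and connections}\label{ss:Kl}

\begin{secnumber}\label{stack}
Let $t$ be the coordinate of $\mathbb P^1_R$, $U$ the unipotent radical of $B$, and $I(1)\subset G[[t^{-1}]]$ the preimage of $U$. Let $\phi:I(1)\to\Ga$ be \emph{generic}, that is, a linear combination with coefficients in $R^\times$ of the coordinates along all the affine simple root subgroups.

Consider the stack of $G$-bundles on $\mathbb P^1_R$ with a reduction to $B^{\mathrm{op}}$ at $0$ and to $U$ at $\infty$. The group $\Omega$ of length zero elements of the extended affine Weyl group acts on it by modifications at $0$, and permutes its components simply transitively. Let $\BB$ be the quotient by $\Omega$. The trivializations on the formal disc at $\infty$ form an $I(1)$-torsor over $\BB$. Its push-out by $\phi$ is a $\Ga$-torsor $\TT\to\BB$. The Birkhoff decomposition gives the following facts (\cite{Fal03}; \cite{HNY} \S1.4).
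\begin{itemize}
\item[(B1)] $\BB$ is smooth with affine diagonal. The trivial bundle defines an open immersion $\star:\Spec R\to\BB$, whose complement in $\BB_K$ is a divisor.
\item[(B2)] A quasi-compact open substack of $\BB_k$ has finitely many points. Each point $w$ is locally closed, and the reduced substack $\BB_w$ is the classifying stack of a split unipotent group $\Aut_w\subset I(1)_k$. If $w\neq\star$, then $\Aut_w$ contains an affine simple root subgroup.
\end{itemize}
Indeed, $w$ is indexed by an element of the affine Weyl group, and $\Aut_w$ is the product of the root subgroups of its inversions. Over $\star$ the torsor $\TT$ has a tautological section $\sigma_\star$.
\end{secnumber}

\begin{secnumber}
Using the local coordinate $t/x-1$, we regard the affine Grassmannian $\Gr=LG/L^+G$ as the space of modifications of the trivial bundle at $x\in X$. This gives a map $b:\Gr\times X\to\BB$. A modification does not change the bundle near $\infty$, so $b^*\TT$ has a section $\sigma$. Dilations of $\mathbb P^1$ preserve $\star$, so $b^{-1}(\star)=\Gr^\circ\times X$ for an open subset $\Gr^\circ$. On it we have the function
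\[
f=\sigma-\sigma_\star=f_++xf_0 .
\]
Here $f_+$ and $f_0$ are functions on $\Gr^\circ$, contributed by the finite simple roots and by the other affine simple roots. They vanish at the base point $e\in\Gr^\circ$. They also vanish at the point defined by a central cocharacter $\mu$, since that modification is identified with $\star$ by the central loop $\mu(1-x/t)$ or its inverse.

For $V\in\Rep(\cG)$, let $\IC_V$ be the perverse sheaf of weight $0$ on $\Gr_k$, or the $\mathscr D$-module on $\Gr_K$, given by the geometric Satake equivalence \cite{MV}. We index complexes of $\mathscr D$-modules as we do constructible sheaves, so that a bundle with connection sits in degree $0$. With $\pr:\Gr^\circ\times X\to X$ and $\lambda\neq0$, put
\[
\Kl_V=\pr_*(\IC_V\otimes f^*\AS_\psi),\qquad
\Kl_V^{\dR}(\lambda)=\pr_*\bigl(\IC_V\otimes(\OO,d+\lambda\,df)\bigr).
\]
Let $\mathcal A$ be the direct image to $\TT$ of the Artin--Schreier sheaf $\AS_\psi$, or of $(\OO,d+\lambda\,ds)$, on $\TT|_\star=\Ga$.
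\end{secnumber}

\begin{theorem}[\cite{HNY} theorem 1, \S2.6, \S4]\label{HNY}
These complexes do not change if $\pr_*$ is replaced by $\pr_!$. The first is a local system, pure of weight $0$, and the second is a bundle with connection. They are the Hecke eigenvalues of $\mathcal A$, and this makes them tensor functors of $V$.
\end{theorem}

Let $V_\mu$ be the irreducible representation of highest weight $\mu$. By \cite{KL80}, the Frobenius trace of $\IC_V$ at an $\FQ$-point $g$ of the orbit $\Gr_\nu$ is $\ic_V(g)=\sum_j(-\sqrt Q)^j\dim\mathcal H^j_\nu(\IC_V)$, where the stalks may be computed over $\mathbb C$, and $Q^{\langle\rho,\mu\rangle}\ic_{V_\mu}(g)$ is an integer. The trace formula gives
\begin{equation}\label{sum}
\Kl_V(a)=\sum_{g\in\Gr^\circ(\FQ)}\ic_V(g)\,\psi_Q(f(g,a)).
\end{equation}

\begin{theorem}[\cite{Zhu17} \S5]\label{Zhu}
Let $G$ be almost simple and simply connected. Over $\mathbb C$, the connection $\Kl^{\dR}(1)$ is isomorphic to $d+(N+xE)\frac{dx}{x}$ for some lowest root vector $E\ne0$.
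\end{theorem}

\begin{prop}\label{dR}
For every $G$ there is a unique $E$ such that $\Kl^{\dR}(1)\simeq\Be(1)$ over $\Kb$. It is defined over $K$, and $\Kl^{\dR}(\pi)\simeq d-\xi(x)\frac{dx}{x}$ over $\Kb$.
\end{prop}

\begin{proof}
Suppose first that $G$ is as in theorem \ref{Zhu}. After the substitution $x=u^h$ and a gauge transformation by $\rho(u)$, the connection $\Be(1)$ becomes $d+h(N+E)du$ plus a logarithmic term. The conjugacy class of the regular semisimple element $N+E$ is therefore an invariant of the connection (\cite{FG09} \S5). It determines $E$, because $N+E$ lies in Kostant's slice. So $E$ is unique, and it is defined over $K$ because $\Kl^{\dR}(1)$ is. The element of $T_{\ad}$ on which all simple roots take the value $\lambda$ multiplies $f_+$ by $\lambda$ and $f_0$ by $\lambda^{1-h}$. It carries $f(\cdot,\lambda^hx)$ to $\lambda f(\cdot,x)$, so $\Kl^{\dR}(\lambda)\simeq\Be(\lambda)$.

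In general, the representations of $\cG_{\ad}$ correspond to the neutral component of $\Gr$, and the characters of $\cG$ correspond to central points, where $f=0$. By the first case, applied to each simple factor, $\Kl^{\dR}(\lambda)$ and $\Be(\lambda)$ become isomorphic after the isogeny $\cG\to\cG_{\ad}\times\cG_{\mathrm{ab}}$. The lifts of this isomorphism form a torsor on $X_{\mathbb C}$ under the finite central kernel. Its monodromy is the ratio of the monodromies of the two connections around $0$. So it is trivial if both of these are unipotent.

For $\Be(\lambda)$ this is clear. For $\Kl^{\dR}(\lambda)$, which we now know to be regular at $0$, we argue as in (\cite{HNY} \S4.3). The Hecke correspondence extends properly over $x=0$, where the nearby cycles of $\IC_V$ have unipotent monodromy \cite{Gai01}. Locally in the smooth topology, the complex that the Hecke operator pushes forward is $\mathcal A\boxtimes\IC_V$. Nearby cycles commute with proper direct image, so those of $\Kl_V^{\dR}(\lambda)$ have unipotent monodromy as well.

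Finally, conjugation by $\rho(-1)$ sends $N+\pi^hxE$ to $-\xi(x)$.
\end{proof}

\subsection{Bott--Samelson varieties}

\begin{secnumber}\label{BS}
Let $I\subset L^+G$ be the standard Iwahori subgroup. By a \emph{Bott--Samelson variety} we mean
\[
Z=P_1\times^IP_2\times^I\dots\times^IP_r/I,
\]
where $P_1=L^+G$ and every other $P_j$ is a standard parahoric subgroup or a coset $\gamma I$ with $\gamma$ of length zero. It is smooth and projective over $R$, say of relative dimension $d$. Multiplication gives an $L^+G$-equivariant map $m:Z\to\Gr$, and every Schubert variety $\Gr_{\le\mu}$ is the image of such a map. We put $Z^\circ=m^{-1}(\Gr^\circ)$ and $Z_e=m^{-1}(e)$, and keep the letters $b,\sigma,f$ for the pullbacks to $Z\times X$.

The fibers of $m$ over rational points are paved by affine spaces, and the number of cells of each dimension depends only on the orbit of the point, not on the field (cf.\ \cite{dCHL} 2.5.2). This follows by induction on $r$. The fiber of $Z\to LG/I$ over $wI$ is the preimage of $wP_r^{-1}/I$ in the variety with one factor fewer. The $I$-orbits cut $wP_r^{-1}/I$ into affine spaces, and over each of them this preimage is a product. The same step passes from $LG/I$ to $\Gr$.
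\end{secnumber}

\begin{lemma}\label{smooth}
The map $(b,x):Z\times X\to\BB\times X$ is smooth.
\end{lemma}

\begin{proof}
Let $\BB'\to\BB\times X$ be the $G/B$-bundle of Borel reductions at $x$. Each of $P_2,\dots,P_r$ defines a Hecke correspondence on $\BB'$ whose two projections are flag bundles or isomorphisms. So both projections from the composite correspondence to $\BB\times X$ are smooth. The scheme $Z\times X$ is the preimage of the open substack $\star\times X$ under the first projection, and $(b,x)$ is the restriction of the second.
\end{proof}

\begin{secnumber}\label{W}
Over $K$, the decomposition theorem and Verdier duality give representations $W_Z^i$ of $\cG$ with
\[
m_*\OO_Z\simeq\bigoplus_i\IC_{W^i_Z}[-i],\qquad W_Z^i\simeq W_Z^{2d-i}.
\]
By the paving, $\sharp\, m^{-1}(g)(\FQ)=\sum_i(-\sqrt Q)^i\ic_{W^i_Z}(g)$. With \eqref{sum} this yields
\begin{equation}\label{BSsum}
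\sum_{z\in Z^\circ(\FQ)}\psi_Q(f(z,a))=\sum_i(-\sqrt Q)^i\Kl_{W_Z^i}(a).
\end{equation}
If $m(Z)=\Gr_{\le\mu}$, then only the $V_\nu$ with $\nu\le\mu$ occur in $\sum_i(-\sqrt Q)^i[W_Z^i]$. The coefficient of $V_\mu$ is nonzero, as one sees by taking $g\in\Gr_\mu$.

Let $\rH^i_{\dR}(Z^\circ_X/X)$ be the de Rham cohomology of $(Z^\circ\times X)_K$ over $X_K$, with differential $d+\pi\,df$. By the projection formula and theorem \ref{HNY}, it equals $\Kl^{\dR}_{W_Z^i}(\pi)$. These modules are locally free, so their formation commutes with specialization of $x$. We fix an isomorphism as in proposition \ref{dR} and obtain
\begin{equation}\label{triv}
\rH^i_{\dR}(Z^\circ_X/X)\otimes\Kb= W^i_Z\otimes\Kb[x^{\pm1}],\qquad\nabla_\delta=\delta-\xi(x).
\end{equation}
Concatenating Bott--Samelson varieties $Z_1,\dots,Z_n$ gives another one, $Z$, and $W_Z^\bullet=\bigotimes_jW_{Z_j}^\bullet$ by the definition of convolution.
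\end{secnumber}

\begin{lemma}\label{cycles}
\textnormal{(i)} For such a concatenation, $Z^\circ$ contains $\prod_jZ_j^\circ$ as an open subscheme, and $f$ restricts to the sum of the functions $f$ of the factors. Restriction and the K\"unneth formula give a map
\[
\rH^\bullet_{\dR}(Z_X^\circ/X)\to\bigotimes_j\rH^\bullet_{\dR}(Z^\circ_{j,X}/X).
\]
Under \eqref{triv} it is the identification $W_Z^\bullet=\bigotimes_jW_{Z_j}^\bullet$, up to a sign in each multidegree.

\textnormal{(ii)} For any $Z$, every $\cG$-invariant linear form on $W_Z^i$ is, under \eqref{triv}, a linear combination of forms $\omega\mapsto\int_C\omega$. Here $C$ runs over smooth projective $K$-varieties of dimension $i/2$ with a map to $Z_e$.
\end{lemma}

\begin{proof}
(i) Take the open set where the bundle reached after each $Z_j$ is $\star$. Since $\star$ has no automorphisms, this set is $\prod_j Z_j^\circ$, and the differences of sections of $\TT$ add up. The tensor structure of $\Kl^{\dR}$ is defined by applying the isomorphism $\Hk_V(\mathcal A)\simeq\mathcal A\boxtimes\Kl^{\dR}_V$ to one factor at a time. Both sides of this isomorphism are direct images from the part over $\star$, where it is the definition of $\Kl_V^{\dR}$. So each application restricts to the locus where one intermediate bundle is $\star$ and then uses the K\"unneth formula. The signs come from the shifts.

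(ii) By the decomposition, an invariant form comes from a morphism $m_*\OO_Z\to\IC_{\mathbf 1}[-i]$, where $\IC_{\mathbf 1}$ is the skyscraper at $e$. By adjunction and proper base change, such morphisms are the classes in the homology group $\rH_i(Z_{e,K})$. By the paving, this group is spanned by the classes of resolutions $C$ of closures of cells. The morphism attached to $C$ is pullback to $C$ followed by integration. Since $f=0$ on $C$, it induces $\int_C$ on twisted cohomology.
\end{proof}

\section{Comparison between de Rham and rigid cohomology}\label{s:comp}

\subsection{Rigid cohomology and the specialization map}

\begin{secnumber}\label{rigid}
Let $\mathscr L$ be the Dwork $F$-isocrystal on $\mathbb A^1_k$ with connection $d+\pi\,ds$ and Frobenius $\exp\pi(s^q-s)$. Its trace function is $\psi_Q^{-1}$. Let $\OO^\dagger$ be the ring of Laurent series over $K$ that converge on some annulus $r^{-1}\le|x|\le r$ with $r>1$.

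Let $S$ be either $X$ or the Teichm\"uller point $\tilde a$ of some $a\in\FQ^\times$. In the first case put $\OO_S^\dagger=\OO^\dagger$. In the second, replace $K$ by its unramified extension with residue field $\FQ$ and put $\OO_S^\dagger=K$. Put $Z_S=Z\times S$. We write $\rH^i_{\rig}(Z^\circ_S/S)$ for the rigid cohomology of the special fiber of $Z_S^\circ$, relative to $S$, with coefficients in $f^*\mathscr L$. As $f$ is defined over $R$, this is the direct limit of the hypercohomology of $(\Omega^\bullet_{/S},d+\pi\,df)$ over the strict neighborhoods of the tube $]Z^\circ_{S,k}[$. We use four standard facts.
\begin{itemize}
\item[(R1)] Rigid cohomology is functorial in the special fiber, compatibly with cup products and the Gauss--Manin connection \cite{LS07,Tsu03}. In particular, Frobenius induces an endomorphism $\Phi$ of $\rH^i_{\rig}(Z^\circ_X/X)$ that is semilinear for $x\mapsto x^q$ and satisfies $\nabla_\delta\Phi=q\Phi\nabla_\delta$. Restriction to the fiber at $\tilde a$ carries $\Phi^n$ to the Frobenius $\Phi_a$ of that fiber.
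\item[(R2)] The trace formula \cite{ELS} and Poincar\'e duality \cite{Ked06} give
\[
\sum_{z\in Z^\circ(\FQ)}\psi_Q(f(z,a))=\sum_i(-1)^i\Tr\bigl(Q^d\Phi_a^{-1},\rH^i_{\rig}(Z^\circ_{\tilde a}/\tilde a)\bigr).
\]
\item[(R3)] For a projective $k$-variety paved by affine spaces, Frobenius acts on $\rH^i_{\rig}$ as the scalar $q^{i/2}$. Indeed, by excision the odd groups vanish and $\rH_{\rig}^{2j}$ embeds in the sum of the top cohomology groups of the closures of the $j$-dimensional cells.
\item[(R4)] A connection on a finite free $\OO^\dagger$-module that has a Frobenius structure is overconvergent (Dwork; see \cite{Ked10} 17.2.1). In particular, for the Gauss norm at $|x|=1$, we have $\|\nabla_{d/dx}^{\,n}/n!\|=O(\eta^n)$ for every $\eta>1$.
\end{itemize}
\end{secnumber}

\begin{theorem}\label{comparison}
Restriction of differential forms induces an isomorphism
\[
\rH^i_{\dR}(Z^\circ_S/S)\otimes_{\OO(S_K)}\OO_S^\dagger\xrightarrow{\ \sim\ }\rH^i_{\rig}(Z_S^\circ/S).
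\]
\end{theorem}

For $S=X$ the map is horizontal, since both connections are induced by the operator $\delta+\pi\delta(f)$ on forms.

\subsection{Acyclicity near the boundary}

\begin{secnumber}
We first restate theorem \ref{comparison} in terms of Berkovich spaces. Let $\ZZ\subset Z_{S,K}^{\an}$ be the compact set of points that have a reduction in $Z_{S,k}$. Let $D$ be the pullback to $Z_{S,K}$ of the reduced divisor $\BB_K\smallsetminus\star$. Let
\[
\CC=\bigl(\Omega^\bullet_{/S}(*D),\ d+\pi\,df\bigr)
\]
be the complex of relative analytic forms with poles of finite order along $D$.

The cohomology of a sheaf restricted to a compact subset is the direct limit of its cohomology on the neighborhoods of that subset. For coherent sheaves the latter agrees with rigid analytic cohomology (\cite{Berk} 1.3.6, \S1.6). The tube $\ZZ^\circ=\,]Z_{S,k}^\circ[$ is compact, and its neighborhoods are cofinal with its strict neighborhoods. Hence $\rH^i(\ZZ^\circ,\CC)$ is the target in theorem \ref{comparison}.

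The source is $\rH^i(\ZZ,\CC)$. This follows from GAGA on the projective variety $Z_K$, applied to each $\Omega^j(nD)$, because cohomology on a compact space commutes with the limit over $n$ and $\OO_S^\dagger$ is flat over $\OO(S_K)$. So we must prove that
\begin{equation}\label{goal}
\rH^\bullet(\ZZ,\CC)\to\rH^\bullet(\ZZ^\circ,\CC)\quad\text{is bijective.}
\end{equation}
\end{secnumber}

\begin{secnumber}\label{reduction}
By (B2), finitely many points $w\ne\star$ of $\BB_k$ lie in the image of $Z_{S,k}$. For each of them, let $\mathcal I_w\subset\OO_{Z_S}$ be the ideal of the preimage of the reduced closed substack $\overline{\BB}_w\subset\BB_k\subset\BB$. A point $y\in\ZZ$ is a point of $Z_S$ with values in a valuation ring. Let $\tau_w(y)$ be the largest absolute value at $y$ of a set of local generators of $\mathcal I_w$.

The function $\tau_w$ is continuous. It depends only on the isomorphism class of $b(y)$ over the valuation ring. It is $<1$ exactly when the reduction of $y$ lies over $\overline\BB_w$. We obtain a continuous map of compact spaces
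\[
\tau=(\tau_w)_w:\ZZ\to\prod_w[0,1],\qquad\tau^{-1}(1,\dots,1)=\ZZ^\circ .
\]
The stalks of $\mathrm R\tau_*\CC$ are the cohomology groups of the fibers of $\tau$. So \eqref{goal} follows if every other fiber is acyclic.

All points of such a fiber reduce into $b^{-1}(\BB_w)$ for a single $w\neq\star$, because $\tau$ records which closures contain the reduction. Cover $b^{-1}(\BB_w)$ by finitely many affine open sets $Y\subset Z_S$ that avoid $b^{-1}(\overline\BB_w\smallsetminus\BB_w)$. Intersections of such sets are of the same kind, and their tubes are compact. By the Mayer--Vietoris spectral sequence of a finite closed cover, it suffices to prove
\begin{equation}\label{acyclic}
\rH^\bullet(\YY,\CC)=0,\qquad\text{where $\YY$ is the intersection of the fiber with $]Y_k[$.}
\end{equation}
We write $\mathbb D\times\YY$ for the compact set of points of $(\mathbb A^1\times Y)_K^{\an}$ that lie over $\YY$ and satisfy $|s|\le1$, where $s$ is the coordinate of $\mathbb A^1$.
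\end{secnumber}

\begin{lemma}\label{homotopy}
There are an analytic $S$-morphism $\Theta$ from a neighborhood of $\mathbb D\times\YY$ to $Y_K^{\an}$, and an analytic function $\varepsilon$ on that neighborhood, such that:
\begin{itemize}
\item[(a)] $\Theta(0,y)=y$ and $\varepsilon(0,y)=0$;
\item[(b)] $\Theta(\mathbb D\times\YY)\subset\YY$, and $\Theta^{-1}(D)$ is the pullback of $D$ by the projection;
\item[(c)] $f(\Theta(s,y))=f(y)+s+\varepsilon(s,y)$ away from $D$, and $|\varepsilon|<1$ on $\mathbb D\times\YY$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=Y\times_{\BB\times S}Y$. Its points are the triples $(y,y',\iota)$, where $y,y'\in Y$ have the same image in $S$ and $\iota:b(y)\simeq b(y')$. It is an affine scheme by (B1), and its first projection to $Y$ is smooth by lemma \ref{smooth}. The function $c=\sigma(y')-\iota\sigma(y)$ is regular on all of $M$. Over $\star$ it equals $f(y')-f(y)$, because there $\iota$ preserves $\sigma_\star$.

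The closed subscheme $Y_w\subset Y$ defined by $\mathcal I_w$ is affine and maps to $\BB_w$. A torsor under a split unipotent group over an affine scheme is trivial, so $\Aut_w$ acts on the object $b|_{Y_w}$. It acts on $b^*\TT$ through $\phi$, which is an isomorphism on the root subgroup given by (B2). Parametrizing that subgroup suitably, we get a map
\begin{equation}\label{modp}
\mathbb A^1\times Y_w\to M,\quad(s,y)\mapsto(y,y,\iota_s),\qquad\text{with }\iota_0=\mathrm{id}\text{ and }c=s .
\end{equation}

We now lift this map. Let $\Lambda$ be the ring of germs of analytic functions along $\mathbb D\times\YY$ that have absolute value $\le1$ on that set. Let $\mathfrak n$ be the ideal of those with absolute value $<1$. Then $(\Lambda,\mathfrak n)$ is a henselian pair, by the criterion of (\cite{Stacks} Tag 09XI). Indeed, $1+\mathfrak n$ consists of units. Moreover, a polynomial $u^n(u-1)+a_nu^n+\dots+a_0$ with all $a_j\in\mathfrak n$ has a root in $1+\mathfrak n$, given by a universal power series in the $a_j$ with integer coefficients. This series converges on the neighborhood where all $|a_j|<1$. It follows that $\Lambda$ is also henselian along the smaller ideal $J=\mathfrak n\cap s\Lambda$.

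The projection to $Y$ is a point $y\in Y(\Lambda)$, and it sends $\mathcal I_w$ into $\mathfrak n$. So \eqref{modp} gives a point of $M(\Lambda/\mathfrak n)$ over $y$. It agrees with $(y,y,\mathrm{id})\in M(\Lambda/s\Lambda)$ modulo $\mathfrak n+s\Lambda$, and the two glue to a point of $M(\Lambda/J)$. Points of a smooth affine scheme lift along a henselian pair \cite{Elk}. Hence this point lifts to some $(y,y',\iota)\in M(\Lambda)$.

Put $\Theta=y'$ and $\varepsilon=c(y,y',\iota)-s\in J$. Since $M$ is of finite type, they are defined on a common neighborhood, and (a) and (c) hold by construction. The isomorphism $\iota$ identifies the two pullbacks of $D$. At each point of $\mathbb D\times\YY$, the triple $(y,y',\iota)$ has values in the valuation ring. So $y'$ lies in $]Y_k[$ and $\tau(y')=\tau(y)$. This proves (b).
\end{proof}

\begin{secnumber}
\emph{Proof of theorem \ref{comparison}.}
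Let $\CC'$ be the complex of relative forms on $\mathbb D\times\YY$ with poles along $D$ and differential $d+\pi\,df+\pi\,ds$. Since $|\varepsilon|<1$, the series $\exp(\pi\varepsilon)$ converges near $\mathbb D\times\YY$. By lemma \ref{homotopy}, $\omega\mapsto\exp(\pi\varepsilon)\,\Theta^*\omega$ is a morphism of complexes $\Theta^{-1}\CC\to\CC'$, and the composite
\[
\rH^\bullet(\YY,\CC)\longrightarrow\rH^\bullet(\mathbb D\times\YY,\CC')\xrightarrow{\ s=0\ }\rH^\bullet(\YY,\CC)
\]
is the identity. It remains to show that the middle group vanishes. This can be checked on the fibers of $\mathbb D\times\YY\to\YY$.

The fiber over $y$ has a basis of affinoid neighborhoods $\{|s|\le r\}\times\mathcal V$, with $r>1$ and $\mathcal V$ a small affinoid neighborhood of $y$. On such a neighborhood the terms of $\CC'$ are direct limits of finite free modules and have no higher cohomology. Up to a shift, $\CC'$ is the cone of $\partial_s+\pi$ acting on the forms without $ds$. This operator is invertible, with inverse
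\[
\sum_{n\ge0}(-1)^n\pi^{-n-1}\partial_s^n .
\]
The series converges because $\|\partial_s^n\|\le|n!|\,r^{-n}$ and $|n!/\pi^n|\le pn$ for $n\geq1$. This proves \eqref{acyclic}, and hence the theorem.\hfill$\qed$
\end{secnumber}

\section{Bessel $F$-isocrystals}\label{s:Bessel}

Until subsection \ref{ss:unique} we extend scalars to $\Kb$. We write $A^\dagger_{\Kb}=A^\dagger\otimes_K\Kb$ and $\OO^\dagger_{\Kb}=\OO^\dagger\otimes_K\Kb$.

\subsection{Construction of the Frobenius structure}

\begin{secnumber}
By theorem \ref{comparison} and \eqref{triv}, the Frobenius $\Phi$ acts on $W\otimes\OO^\dagger_{\Kb}$ for each $W=W_Z^i$. Define a matrix $g_W(x)$, which a priori depends on $(Z,i)$, by
\[
\Phi(v)=q^{i/2}\,g_W(x)\,v(x^q).
\]
The relation $\nabla_\delta\Phi=q\Phi\nabla_\delta$ reads
\begin{equation}\label{gode}
\delta g_W=\xi(x)\,g_W-q\,g_W\,\xi(x^q).
\end{equation}
\end{secnumber}

\begin{prop}\label{inG}
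There is an element $g\in\cG(\OO^\dagger_{\Kb})$ that acts on every $W=W_Z^i$ by $g_W$.
\end{prop}

\begin{proof}
Let $W_j=W_{Z_j}^{i_j}$ for $1\le j\le n$, and let $\beta$ be a $\cG$-invariant linear form on $\bigotimes_jW_j$. We claim that
\begin{equation}\label{beta}
\beta\circ\textstyle\bigotimes_jg_{W_j}=\beta .
\end{equation}
By \eqref{gode} and the invariance of $\beta$, the difference $\Delta$ of the two sides satisfies $\delta\Delta=-q\Delta\,\xi(x^q)$. So it is enough to check \eqref{beta} at $x=1$.

Let $Z$ be the concatenation of the $Z_j$ and put $i=\sum i_j$. Restriction and cup products commute with Frobenius. By lemma \ref{cycles}, it therefore suffices to show that $\int_C\Phi_1\omega=q^{i/2}\int_C\omega$ for each $C\to Z_e$ and each class $\omega$ of degree $i$ in the fiber at $x=1$. As $Z_e$ is proper over $R$, the space $C^{\an}$ maps into the tube of $Z_{e,k}$. So $\int_C$ factors through the restriction map
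\[
\rH^i_{\rig}(Z_k^\circ,f^*\mathscr L)\to\rH^i_{\rig}(Z_{e,k},f^*\mathscr L)=\rH^i_{\rig}(Z_{e,k}),
\]
where the equality holds because $f=0$ on $Z_e$. This map commutes with Frobenius, which acts on the target as $q^{i/2}$ by (R3). The claim follows.

The rest is formal. Every irreducible representation is a summand of some $W_Z^i$, by \ref{W}. So the invariant pairings of $W$ with the various $W_Z^i$ separate the vectors of $W$, and \eqref{beta} shows that $g_W(1)$ is injective. Since $\xi$ has trace zero, $\det g_W$ is constant by \eqref{gode}. Thus every $g_W$ is invertible.

Let $u:\bigotimes_jW_j\to W$ be equivariant, and let $\langle\,,\rangle$ be an invariant pairing of $W$ with some $W'=W^{i'}_{Z'}$. Two applications of \eqref{beta} give
\[
\bigl\langle u(\textstyle\bigotimes_j g_{W_j})v,\ g_{W'}v'\bigr\rangle=\langle uv,v'\rangle=\langle g_Wuv,\ g_{W'}v'\rangle .
\]
Hence $u\circ\bigotimes_j g_{W_j}=g_W\circ u$. For $n=1$ this says that the $g_W$ extend to an automorphism of the functor $V\mapsto V\otimes\OO^\dagger_{\Kb}$ on $\Rep(\cG)$. For $n=2$ it says that this automorphism respects tensor products. It is therefore a point of $\cG$ (\cite{DM82} 2.8).
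\end{proof}

We put $\varphi=g^{-1}$. Equation \eqref{gode} then becomes \eqref{ode}.

\begin{lemma}\label{extend}
We have $\varphi\in\cG(A^\dagger_{\Kb})$.
\end{lemma}

\begin{proof}
Let $V$ be a faithful representation. By \eqref{ode}, $\varphi$ is a horizontal section of $\End(V)\otimes\OO^\dagger_{\Kb}$ for the connection
\[
\nabla_\delta y=\delta y+y\,\xi(x)-q\,\xi(x^q)\,y .
\]
This is the internal Hom from $(V,\delta-\xi)$ to its Frobenius pullback. It has a Frobenius structure, so (R4) applies. The operator $\nabla_\delta$ preserves $L=\End(V)\otimes A^\dagger_{\Kb}$ and is nilpotent on $L/xL$, say with $l$-th power zero. So $(\nabla_\delta+j)^l$ maps $x^{-j}L$ into $x^{-j+1}L$. Hence the operator
\[
\Pi_n=\prod_{j=1}^n\Bigl(\frac{\nabla_\delta+j}{j}\Bigr)^{l}=\Bigl(\frac{\nabla^{\,n}_{d/dx}}{n!}\circ x^n\Bigr)^{l}
\]
maps $x^{-n}L$ into $L$. It fixes $\varphi$, and its norm is $O(\eta^n)$ for every $\eta>1$.

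Let $\varphi_{<-n}$ be the sum of the terms of degree $<-n$ in the Laurent series of $\varphi$. Its norm is $O(r^{-n})$ for some $r>1$. The terms of negative degree of $\varphi=\Pi_n\varphi$ are those of $\Pi_n\varphi_{<-n}$, which tends to $0$. So $\varphi\in L$. As $\det\varphi$ is constant, the lemma follows.
\end{proof}

\begin{theorem}\label{existence}
The element $\varphi\in\cG(A^\dagger_{\Kb})$ satisfies \eqref{ode} and \eqref{trace}.
\end{theorem}

\begin{proof}
Only \eqref{trace} remains. By theorem \ref{comparison} for $S=X$ and $S=\tilde a$, the fiber of $\rH^i_{\rig}(Z^\circ_X/X)$ at $\tilde a$ is $\rH^i_{\rig}(Z^\circ_{\tilde a}/\tilde a)$. By (R1), the Frobenius of this space is
\[
\Phi_a=Q^{i/2}g(\tilde a)g(\tilde a^q)\cdots g(\tilde a^{q^{n-1}})=Q^{i/2}\varphi_a^{-1}\quad\text{acting on }W_Z^i .
\]
Now (R2), the symmetry $W_Z^i\simeq W_Z^{2d-i}$ and \eqref{BSsum} give
\[
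\sum_i(-\sqrt Q)^i\Tr(\varphi_a,W_Z^i)=\sum_{z\in Z^\circ(\FQ)}\psi_Q(f(z,a))=\sum_i(-\sqrt Q)^i\Kl_{W_Z^i}(a).
\]
Take $Z$ with image $\Gr_{\le\mu}$. By \ref{W}, $V_\mu$ occurs here with a nonzero coefficient, and all other constituents have smaller highest weight. So \eqref{trace} for $V_\mu$ follows by induction on $\mu$.
\end{proof}

\subsection{Frobenius slopes}

\begin{theorem}\label{slopes}
We have $\nu_a=\rho$ for every closed point $a$ of $\mathbb A^1_k$.
\end{theorem}

\begin{proof}
At $x=0$, equation \eqref{ode} gives $\Ad_{\varphi(0)}N=qN$. Since $N$ is a principal nilpotent element,
\begin{equation}\label{phi0}
\varphi(0)\in z\,\rho(q)\,\check U,
\end{equation}
where $z$ is central and $\check U$ is the unipotent radical of the Borel subgroup of $\cG$. For a character $\chi$ of $\cG$, the function $\chi(\varphi)$ is constant by \eqref{ode}, and it equals $\Kl_\chi(1)=1$. So $z$ lies in the derived group and has finite order. Hence $\nu_0=\rho$.

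Let $\mu$ be dominant and $w_0$ the longest element of the Weyl group. The least valuation of an eigenvalue of $Q^{\langle\rho,\mu\rangle}\varphi_a$ on $V_\mu$ is
\[
\kappa_\mu(a)=\langle\nu_a-\rho,\,w_0\mu\rangle .
\]
So $\nu_a=\rho$ as soon as $\kappa_\mu(a)=0$ for a set of $\mu$ that spans the weight lattice rationally. For $a\neq0$, the trace of this operator is
\[
T_\mu(a)=\sum_{y\in\Gr^\circ(\FQ)}Q^{\langle\rho,\mu\rangle}\ic_{V_\mu}(y)\cdot\psi_Q(f(y,a)).
\]
The first factor in each term is an integer independent of $a$, and the second is $\equiv1\bmod\pi$. So $T_\mu(a)$ is integral, and
\begin{equation}\label{congruence}
T_\mu(a)\equiv T_\mu(a')\pmod\pi\qquad\text{for all }a,a'\in\FQ^\times .
\end{equation}
Integrality over all extensions of $\FQ$ says that all power sums of the eigenvalues are integral. Hence $\kappa_\mu(a)\ge0$.

By the Grothendieck--Katz specialization theorem (\cite{Katz79} 2.3.1), the smallest slope of a Frobenius matrix over $A^\dagger_{\Kb}$ attains its minimum at all but finitely many closed points of $\mathbb A^1_k$. Since $\kappa_\mu(0)=0$, each $\kappa_\mu$ vanishes outside a finite set. So there is a point $a'\ne0$ with $\nu_{a'}=\rho$.

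Now let $a\neq0$ be arbitrary, and choose $\FQ$ containing $a$ and $a'$. As $\rho$ is regular, exactly one eigenvalue of $Q^{\langle\rho,\mu\rangle}\varphi_{a'}$ on $V_\mu$ is a unit, namely that of the lowest weight. So $T_\mu(a')$ is a unit. By \eqref{congruence}, $T_\mu(a)$ is a unit too. Hence $\kappa_\mu(a)=0$ for every $\mu$.
\end{proof}

The last paragraph also shows that $\Kl_{V_\mu}(a)\neq0$ for all $\mu$, all $Q$ and all $a\in\FQ^\times$, since we may now take $a'=a$.

\subsection{Uniqueness and field of definition}\label{ss:unique}

\begin{prop}\label{unique}
The element $\varphi$ is the only solution of \eqref{ode} and \eqref{trace} in $\cG(A_{\Kb}^\dagger)$, and it belongs to $\cG(A^\dagger)$.
\end{prop}

\begin{proof}
Let $H$ be the space of $y\in\cg_{\ad}\otimes A^\dagger_{\Kb}$ with $\delta y=[\xi,y]$. We first show that $H=0$. Evaluation at $1$ is injective on $H$. So is evaluation at $0$, because $n-\ad N$ is invertible for $n\ge1$, and its image lies in the centralizer of $N$, hence in the Lie algebra of $\check U$. By \eqref{ode}, the operator $y\mapsto\Ad_\varphi^{-1}y(x^q)$ preserves $H$. Evaluating at $0$ and using \eqref{phi0}, we see that its eigenvalues have the form $q^{-j}$ with $j\ge1$. Evaluating at $1$ and using \eqref{trace} and purity (theorem \ref{HNY}), we see that they have complex absolute value $1$. So $H=0$.

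Let $\varphi'$ be another solution and put $u=\varphi^{-1}\varphi'$. Then $\delta u=\xi u-u\xi$ in every representation. So $\Ad_u$ has constant characteristic polynomial, and $u(0)$ centralizes $N$. It follows that $\Ad_u$ is unipotent. Its logarithm lies in $H$, so $u$ is central, and therefore constant. Now \eqref{trace} at $a=1$ gives $\mu(u)\Kl_{V_\mu}(1)=\Kl_{V_\mu}(1)\ne0$ for every dominant $\mu$. Hence $u=1$.

The group $\Gal(\Kb/K)$ fixes $\xi$ and permutes the points $\tilde a^{q^j}$ cyclically. It also fixes each $\Kl_V(a)$, by \eqref{sum} and the assumption on $\sqrt q$ in \ref{setting}. So it preserves the conditions \eqref{ode} and \eqref{trace}, and by uniqueness it fixes $\varphi$.
\end{proof}

By (R4) and remark \ref{conventions}(ii), $\varphi$ makes $\Be(-\pi)$ a tensor functor from $\Rep(\cG)$ to overconvergent $F$-isocrystals on $X_k$. This completes the proof of theorem \ref{main}.

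\begin{thebibliography}{dCHL}

\bibitem[BB04]{BB04} F. Baldassarri, P. Berthelot, \emph{On Dwork cohomology for singular hypersurfaces}, in Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[Ber93]{Berk} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).

\bibitem[dCHL]{dCHL} M. A. de Cataldo, T. Haines, L. Li, \emph{Frobenius semisimplicity for convolution morphisms}, Math. Z. 289 (2018).

\bibitem[DM82]{DM82} P. Deligne, J. Milne, \emph{Tannakian categories}, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem[Dw74]{Dw74} B. Dwork, \emph{Bessel functions as $p$-adic functions of the argument}, Duke Math. J. 41 (1974).

\bibitem[Elk73]{Elk} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. ENS 6 (1973).

\bibitem[ELS]{ELS} J.-Y. \'Etesse, B. Le Stum, \emph{Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents I}, Math. Ann. 296 (1993).

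\bibitem[Fal03]{Fal03} G. Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. 5 (2003).

\bibitem[FKK]{FKK} B. Fontaine, J. Kamnitzer, G. Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. 149 (2013).

\bibitem[FG09]{FG09} E. Frenkel, B. Gross, \emph{A rigid irregular connection on the projective line}, Ann. of Math. 170 (2009).

\bibitem[Gai01]{Gai01} D. Gaitsgory, \emph{Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. 144 (2001).

\bibitem[HNY]{HNY} J. Heinloth, B. C. Ng\^o, Z. Yun, \emph{Kloosterman sheaves for reductive groups}, Ann. of Math. 177 (2013).

\bibitem[Ka79]{Katz79} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979).

\bibitem[KL80]{KL80} D. Kazhdan, G. Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).

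\bibitem[Ke06]{Ked06} K. Kedlaya, \emph{Finiteness of rigid cohomology with coefficients}, Duke Math. J. 134 (2006).

\bibitem[Ke07]{Ked07} K. Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals I}, Compos. Math. 143 (2007).

\bibitem[Ke10]{Ked10} K. Kedlaya, \emph{$p$-adic differential equations}, Cambridge Univ. Press, 2010.

\bibitem[LS07]{LS07} B. Le Stum, \emph{Rigid cohomology}, Cambridge Univ. Press, 2007.

\bibitem[LZ]{LZ} S. Li, D. Zhang, \emph{Exponentially twisted de Rham cohomology and rigid cohomology}, arXiv:2111.05689.

\bibitem[MV]{MV} I. Mirkovi\'c, K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).

\bibitem[Sp80]{Sp80} S. Sperber, \emph{Congruence properties of the hyperkloosterman sum}, Compos. Math. 40 (1980).

\bibitem[Sta]{Stacks} \emph{The Stacks project}.

\bibitem[Ts03]{Tsu03} N. Tsuzuki, \emph{On base change theorem and coherence in rigid cohomology}, Doc. Math., Extra Vol. Kato (2003), 891--918.

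\bibitem[XY]{XY} D. Xu, L. Yi, \emph{Frobenius structure on rigid connections and arithmetic applications}, arXiv:2603.09252.

\bibitem[XZ]{XZ} D. Xu, X. Zhu, \emph{Bessel $F$-isocrystals for reductive groups}, Invent. Math. 227 (2022). Statement numbers refer to arXiv:1910.13391.

\bibitem[Zhu17]{Zhu17} X. Zhu, \emph{Frenkel--Gross' irregular connection and Heinloth--Ng\^o--Yun's are the same}, Selecta Math. 23 (2017).

\end{thebibliography}

\end{document}
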